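\documentclass[10pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,microtype}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cW}{\mathcal{W}}

\title[A Short Proof of Einstein Rigidity]{A Short Proof of Einstein
Rigidity for the Curvature Operator of the Second Kind}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C25; Secondary 53C21, 53C24}
\keywords{Einstein manifolds, curvature operator of the second kind,
Bochner technique, Weyl tensor}

\begin{document}

\begin{abstract}
Li and Petersen proved that a complete Einstein manifold of dimension
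$n\geq5$ has constant curvature if its curvature operator of the second
kind is $C_n$-nonnegative, for an explicit constant $C_n$ asymptotic to
$\frac{5n}{4}$. We give a short proof. After a change of weights in the
Bochner formula, the Cauchy-Schwarz inequality takes the place of their
sharp tensor estimates. The curvature term is then strictly positive
wherever the Weyl tensor is nonzero, so nothing about symmetric spaces
is needed. The proof works under $k$-nonnegativity for every
$k<\frac{(n-1)(5n+4)}{4n}$. This range contains $C_n$ for $n\geq5$ and
is optimal for $n=4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Tachibana \cite{Tachibana} used the Bochner technique to show that
nonnegativity of the curvature operator makes a closed Einstein
manifold locally symmetric. Petersen-Wink \cite{PW} found that a
condition on a partial sum of the eigenvalues is enough. For the
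curvature operator of the second kind, the corresponding questions were
taken up by Kashiwada \cite{Kashiwada}, Cao-Gursky-Tran \cite{CGT}, Li
\cite{LiFour}, Nienhaus-Petersen-Wink \cite{NPW}, and Cheng-Wang
\cite{ChengWang}. Dai-Fu \cite{DaiFu} obtained constant curvature from
a partial sum of about $\frac n4$ eigenvalues, Fu-Lu \cite{FuLu} from
$\frac{3(n-1)}{4}$ eigenvalues, and Li-Petersen \cite{LP} from about
$\frac{5n}{4}$. The purpose of this note is to give an elementary proof
of the last result.

The curvature operator of the second kind $\mathring R$ acts on the
trace-free symmetric two-tensors, which form a space of dimension
$N=\frac{(n-1)(n+2)}{2}$. Let $\lambda_1\leq\cdots\leq\lambda_N$ be its
eigenvalues. For a real number $1\leq k<N$, it is called
\emph{$k$-nonnegative} if
\[
\Sigma_k(\mathring R)=\lambda_1+\cdots+\lambda_{\lfloor k\rfloor}
+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}\geq0.
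\]
The threshold in our argument is
\[
K_n=\frac{(n-1)(5n+4)}{4n}.
\]

\begin{theorem}\label{thm:main}
Let $n\geq4$ and $1\leq k<K_n$. A complete, connected Einstein manifold
$(M^n,g)$ on which $\mathring R$ is everywhere $k$-nonnegative has
constant nonnegative sectional curvature.
\end{theorem}

The constants of Li and Petersen are
\[
A_n=12-\frac{20}{n}+\frac{16}{n(n-2)^2},\quad
B_n=\frac{8(n-4)}{n(n+2)},\quad
C_n=\frac{3(n-1)}{4}\,\frac{A_n+8}{A_n+B_n}.
\]
They satisfy $C_n<K_n$ for $n\geq5$, so we recover their main theorem
in full.

\begin{corollary}[{\cite[Theorem~1.1]{LP}}]\label{cor:LP}
A complete, connected Einstein manifold of dimension $n\geq5$ on which
$\mathring R$ is everywhere $C_n$-nonnegative has constant nonnegative
sectional curvature.
\end{corollary}

\begin{remark*}[Dimension four]
We have $K_4=\frac92$. On $\mathbb{CP}^2$ with $\Ric=3g$, the
eigenvalues of $\mathring R$ are $-1$ and $2$, with multiplicities
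three and six. Hence $\Sigma_{9/2}(\mathring R)=0$, and the range of
$k$ cannot be enlarged when $n=4$. In this dimension the theorem is
due to Li \cite{LiFour}. We make no claim of optimality for $n\geq5$.
\end{remark*}

The proof in \cite{LP} has two difficult parts. The first is a pair of
sharp estimates for Weyl tensors, which rest on a long sum-of-squares
identity. These give local symmetry. The second excludes the nonround
symmetric spaces by going through their classification and computing
$\mathring R$ on each of them. Both parts can be avoided by choosing
different weights.

Write $\Ric=(n-1)\kappa g$ and $R=\kappa I+W$, where $I$ is the
curvature tensor of the unit sphere and $W$ is the Weyl tensor. Then
$\mathring R=\kappa\Id+\mathring W$, and the Bochner formula reads
\begin{equation}\label{eq:bochner}
\frac12\Delta|W|^2=|\nabla W|^2+2Q,
\end{equation}
with the curvature term $Q$ given in \eqref{eq:Q} below. Let $S$ be a
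unit eigenvector of $\mathring W$ with eigenvalue $\mu$, and choose an
orthonormal basis in which $S=\operatorname{diag}(a_1,\ldots,a_n)$. To
each component $W_{ijkl}$ attach the numbers
\[
p=\frac{a_i+a_j+a_k+a_l}{2},\quad q=\frac{a_i+a_j-a_k-a_l}{2},\quad
\sigma=a_i^2+a_j^2+a_k^2+a_l^2.
\]
For a polynomial $f$ in $a_i,a_j,a_k,a_l$, put
\[
[f]=\frac14\sum_{i,j,k,l}f\,W_{ijkl}^2,
\]
and write $\|W\|^2=[1]=\frac14|W|^2$. The \emph{weight} of $S$ is
\begin{equation}\label{eq:weight}
w(S)=(n+2)\bigl([p^2]+\mu^2\bigr)+\frac{9n}{2}[q^2]+2[1-\sigma].
\end{equation}
The two propositions below hold for every algebraic Weyl tensor $W$ in
dimension $n\geq4$ and every $\kappa\in\mathbb R$.

\begin{proposition}[Weight identity]\label{prop:identity}
If $S_1,\ldots,S_N$ is an orthonormal basis with
$\mathring R(S_\alpha)=\lambda_\alpha S_\alpha$, then
\[
\sum_\alpha\lambda_\alpha w(S_\alpha)=\frac{3(5n+4)}{16}\,Q,\qquad
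\sum_\alpha w(S_\alpha)=3nK_n\|W\|^2.
\]
\end{proposition}

\begin{proposition}[Weight estimate]\label{prop:estimate}
If $S$ is a unit eigenvector of $\mathring W$ with eigenvalue $\mu$,
then
\[
n\mu^2\leq w(S)\leq3n\|W\|^2.
\]
\end{proposition}

The new ingredient is the term $[1-\sigma]$. It occupies the place of
the constant $B_n|W|^2$ in the weights of \cite{LP}, and serves the same
purpose in the identity. Unlike a constant, it is small or negative
where the other terms are large. This leaves enough room to prove the
upper bound by Cauchy-Schwarz. The lower bound survives because
$\mu^2+[1-\sigma]$ is the squared norm of the Kulkarni-Nomizu product of
$S$ and $W$. The two propositions then give $Q>0$ wherever $W\neq0$,
and the maximum principle finishes the proof.

The framework is taken from earlier work. Comparing the total weight
with the largest weight is the method of \cite{PW,NPW}. The
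representation of $Q$ through $[p^2]+\mu^2$ goes back to \cite{DaiFu}.
The representation through $[q^2]$, and the use of the Bianchi identity
to bound it, appear in both \cite{LP} and \cite{FuLu}. The idea of
adding the two representations, and of estimating the sum according to
the number of distinct indices, is due to Li and Petersen \cite{LP}. We
prove everything that we use except the standard Bochner formula and
the Bonnet-Myers theorem. The sharp tensor estimates of \cite{LP} are
neither used nor recovered.

Section~\ref{sec:preliminaries} sets up the notation and proves
Proposition~\ref{prop:identity}. Proposition~\ref{prop:estimate} is
proved in Section~\ref{sec:estimate}, and Section~\ref{sec:main-proof}
deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:LP}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Curvature operators and norm conventions}

Let $(V,g)$ be a Euclidean space of dimension $n\geq4$. Two-tensors are
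regarded as matrices, with the inner product $\tr(YZ^T)$. Our sign
convention is $I_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$.
An algebraic Weyl tensor $W$ has the symmetries of a curvature tensor
and satisfies $\sum_kW_{ikjk}=0$. It acts on skew-symmetric matrices
$Y\in\bigwedge^2V$ and on trace-free symmetric matrices
$S\in S_0^2(V)$ by
\[
(WY)_{ij}=\frac12\sum_{k,l}W_{ijkl}Y_{kl},\qquad
(\mathring WS)_{ij}=\sum_{k,l}W_{iklj}S_{kl}.
\]
We have $|W|^2=\sum W_{ijkl}^2$ and $\|W\|^2=\tr(W^2)$, where traces of
powers of $W$ are taken on $\bigwedge^2V$. The eigenvalues of
$\mathring W$ are $\mu_\alpha=\lambda_\alpha-\kappa$.

Both actions are contained in the self-adjoint operator
\[
(\cW Y)_{ij}=\sum_{k,l}W_{ikjl}Y_{kl}
\]
on $V\otimes V$. Indeed, the Bianchi identity
$W_{ikjl}-W_{iljk}=W_{ijkl}$ gives
\begin{equation}\label{eq:blocks}
\cW=W\oplus(-\mathring W)\oplus0\quad\text{on}\quad
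{\textstyle\bigwedge^2}V\oplus S_0^2(V)\oplus\mathbb Rg.
\end{equation}
Since $\tr\cW=\tr W=0$ and $\tr(\cW^2)=|W|^2$, it follows that
\begin{equation}\label{eq:traces}
\sum_\alpha\mu_\alpha=0,\qquad\sum_\alpha\mu_\alpha^2=3\|W\|^2.
\end{equation}

\subsection{The Bochner formula}

On an Einstein manifold, $W$ is divergence-free and satisfies the
second Bianchi identity. The standard Bochner formula for such tensors
(see \cite[Proposition~3.1]{DaiFu}) states, with summation over
repeated indices, that
\begin{align*}
\frac12\Delta|W|^2={}&|\nabla W|^2+2(n-1)\kappa|W|^2\\
&-R_{ijkl}W_{ijrs}W_{klrs}-4R_{ijkl}W_{irks}W_{jrls}.
\end{align*}
The part $\kappa I$ of $R$ contributes $-2\kappa|W|^2$ and
$2\kappa|W|^2$ to the last two terms, and these cancel. The part $W$
contributes $-8\tr(W^3)-4\tr(\cW^3)$. By \eqref{eq:blocks}, we obtain
\eqref{eq:bochner} with
\begin{equation}\label{eq:Q}
Q=4(n-1)\kappa\|W\|^2-6\tr(W^3)+2\tr(\mathring W^3).
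\end{equation}

\subsection{The curvature term as a weighted sum}

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
For $S\in S_0^2(V)$ define $\Phi_S(Y)=SYS$. In an eigenbasis of $S$,
this operator multiplies $e_i\otimes e_j$ by $a_ia_j$. Therefore
\begin{equation}\label{eq:brackets}
\begin{gathered}
{}[a_i^2]=\frac14\sum_{r,i,j,k,l}\Phi_S(g)_{ri}W_{rjkl}W_{ijkl},\\
[a_ia_j]=\tr_{\bigwedge^2V}(\Phi_SW^2),\qquad
4[a_ia_k]=\tr_{V\otimes V}(\Phi_S\cW^2).
\end{gathered}
\end{equation}
The spectral decomposition of $\mathring R=\kappa\Id+\mathring W$ says
that
\[
\sum_\alpha\lambda_\alpha(S_\alpha)_{ik}(S_\alpha)_{jl}
=\kappa\Bigl(\frac{\delta_{ij}\delta_{kl}+\delta_{il}\delta_{jk}}{2}
-\frac{\delta_{ik}\delta_{jl}}{n}\Bigr)
+\frac{W_{ijlk}+W_{iljk}}{2}.
\]
Contracting with $Y_{kl}$, we find that in the decomposition
\eqref{eq:blocks},
\[
\sum_\alpha\lambda_\alpha\Phi_{S_\alpha}
=\Bigl(-\frac{n+2}{2n}\kappa-\frac32W\Bigr)
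\oplus\Bigl(\frac{n-2}{2n}\kappa-\frac12\mathring W\Bigr)
\oplus\frac Nn\kappa.
\]
Insert this into \eqref{eq:brackets} and use \eqref{eq:traces}. With
the $\alpha$th bracket formed from $S_\alpha$, the result is
\begin{align*}
\sum_\alpha\lambda_\alpha[a_i^2]&=\frac Nn\kappa\|W\|^2,\\
\sum_\alpha\lambda_\alpha[a_ia_j]
&=-\frac{n+2}{2n}\kappa\|W\|^2-\frac32\tr(W^3),\\
\sum_\alpha\lambda_\alpha[a_ia_k]
&=\frac{n-4}{4n}\kappa\|W\|^2-\frac38\tr(W^3)-\frac18\tr(\mathring W^3).
\end{align*}
The symmetries of $W$ give $[\sigma]=4[a_i^2]$ and
\[
[p^2]=[a_i^2]+[a_ia_j]+2[a_ia_k],\qquad
[q^2]=[a_i^2]+[a_ia_j]-2[a_ia_k].
\]
Also $\sum_\alpha\lambda_\alpha=N\kappa$ and
$\sum_\alpha\lambda_\alpha\mu_\alpha^2
=3\kappa\|W\|^2+\tr(\mathring W^3)$. Hence
\begin{align*}
\sum_\alpha\lambda_\alpha[q^2]
&=\frac{n-1}{2}\kappa\|W\|^2-\frac34\tr(W^3)
+\frac14\tr(\mathring W^3),\\
\sum_\alpha\lambda_\alpha\bigl([p^2]+\mu_\alpha^2\bigr)
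&=\frac{(n-1)(n+8)}{2n}\kappa\|W\|^2-\frac94\tr(W^3)
+\frac34\tr(\mathring W^3),\\
\frac{2}{n+2}\sum_\alpha\lambda_\alpha[1-\sigma]
&=\frac{(n-1)(n-4)}{n}\kappa\|W\|^2.
\end{align*}
The first line equals $\frac18Q$, and the other two add up to
$\frac38Q$. Thus
\[
\sum_\alpha\lambda_\alpha w(S_\alpha)
=\Bigl(\frac{9n}{16}+\frac{3(n+2)}{8}\Bigr)Q=\frac{3(5n+4)}{16}\,Q.
\]
This holds for all $\kappa$, and the weights do not depend on $\kappa$.
Comparing the coefficients of $\kappa$ gives the second identity.
\end{proof}

\section{An estimate for the weights}\label{sec:estimate}

In this section $\mathring WS=\mu S$, and $e_1,\ldots,e_n$ is an
orthonormal basis with $S=\operatorname{diag}(a_1,\ldots,a_n)$. The
vector $a=(a_1,\ldots,a_n)$ has unit length and is orthogonal to
$\one=(1,\ldots,1)$.

\subsection{A commutation identity}

The next lemma uses the algebra of double forms. The commutator in its
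proof is classical when $S$ is replaced by $g$
\cite{Kulkarni,Labbi}, and the computation is the same as the familiar
one in the Bochner-Kodaira-Nakano formula.

\begin{lemma}\label{lem:lower}
We have $\mu^2+[1-\sigma]\geq0$.
\end{lemma}

\begin{proof}
On $\bigwedge V$, let $\varepsilon_i$ be exterior multiplication by
$e_i$, let $\iota_i$ be its adjoint, and put
$P_i=\varepsilon_i\iota_i$. Consider
$L=\sum_ia_i\,\varepsilon_i\otimes\varepsilon_i$ on
$\bigwedge V\otimes\bigwedge V$. Since
$\iota_i\varepsilon_j=\delta_{ij}-\varepsilon_j\iota_i$, the terms with
$i\neq j$ cancel in the commutator, leaving
\[
L^*L-LL^*=\sum_ia_i^2\,(1-P_i\otimes1-1\otimes P_i).
\]
This operator multiplies $(e_i\wedge e_j)\otimes(e_k\wedge e_l)$ by
$1-\sigma$. Now take
\[
\omega=\sum_{i<j,\;k<l}W_{ijkl}\,(e_i\wedge e_j)\otimes(e_k\wedge e_l).
\]
Then $L^*\omega=\sum_{i,j,l}a_iW_{ijil}\,e_j\otimes e_l=-\mu S$, and so
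\[
0\leq|L\omega|^2=|L^*\omega|^2+[1-\sigma]=\mu^2+[1-\sigma].\qedhere
\]
\end{proof}

\subsection{A matrix inequality}

The components $W_{ijij}$ are handled by the following lemma, which
replaces \cite[Lemma~3.2]{LP}. The inequality $H\leq nD$ in its proof
also occurs there.

\begin{lemma}\label{lem:matrix}
Let $X=(x_{ij})$ be a real symmetric $n\times n$ matrix, $n\geq4$, with
zero diagonal and $X\one=0$. For a unit vector $a\perp\one$, set
$H=|Xa|^2$ and
\[
E=\sum_{i<j}x_{ij}^2,\quad F=\sum_{i<j}(a_i+a_j)^2x_{ij}^2,\quad
D=\sum_{i<j}(a_i-a_j)^2x_{ij}^2.
\]
Then
\[
nF-2D+(n+2)H\leq(3n-2)E.
\]
\end{lemma}

\begin{proof}
The $i$th row of $X$ is orthogonal to $\one$ and $e_i$. The component
of $a$ orthogonal to these two vectors has squared length
$1-\frac{n}{n-1}a_i^2$. Applying Cauchy-Schwarz to each row and summing,
we get
\begin{equation}\label{eq:rows}
H\leq\sum_{i,j}\Bigl(1-\frac{n}{n-1}a_i^2\Bigr)x_{ij}^2
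=2E-\frac{n}{2(n-1)}(F+D).
\end{equation}

Next let $b\in\mathbb R^n$ and $v=Xb$. Since $X\one=0$ and
$v\perp\one$,
\[
\sum_{i<j}(v_i\pm v_j)(b_i\pm b_j)x_{ij}=\pm|v|^2,\qquad
\sum_{i<j}(v_i\pm v_j)^2=(n-1\mp1)|v|^2.
\]
Cauchy-Schwarz therefore gives
\[
|Xb|^2\leq(n-1\mp1)\sum_{i<j}(b_i\pm b_j)^2x_{ij}^2.
\]
Use the lower sign with $b=a$. Use the upper sign with $b$ running
through an orthonormal basis of $\{\one,a\}^\perp$, for which
$\sum_b|Xb|^2=2E-H$ and
$\sum_b(b_i+b_j)^2=2-\frac4n-(a_i+a_j)^2$. This yields
\begin{equation}\label{eq:signs}
H\leq nD,\qquad 2E-H\leq(n-2)\Bigl(\frac{2(n-2)}{n}E-F\Bigr).
\end{equation}

Put $t=H-\frac{n}{n-1}E$ and $F_0=\bigl(2(n-2)-\frac{n}{n-1}\bigr)E$.
Substituting $D\geq\frac Hn$ into \eqref{eq:rows}, and rearranging the
second inequality in \eqref{eq:signs}, we obtain respectively
\[
nF\leq F_0-(2n-1)t,\qquad nF\leq F_0+\frac{n}{n-2}\,t.
\]
The number $\theta=n+2-\frac2n$ lies between $0$ and $2n-1$. Hence
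$nF+\theta t\leq F_0$, by the first bound if $t\geq0$ and by the second
if $t\leq0$. Using $D\geq\frac Hn$ once more, we conclude that
\[
nF-2D+(n+2)H\leq nF+\theta H\leq F_0+\frac{n\theta}{n-1}E=(3n-2)E.
\qedhere
\]
\end{proof}

\subsection{Proof of the weight estimate}

\begin{proof}[Proof of Proposition~\ref{prop:estimate}]
The lower bound follows at once from \eqref{eq:weight} and
Lemma~\ref{lem:lower}. The upper bound is the assertion
\[
[f]+(n+2)\mu^2\leq3n\,[1],\qquad
f=(n+2)p^2+\frac{9n}{2}q^2+2(1-\sigma).
\]
We split the sums $[f]$ and $[1]$ according to the number of distinct
indices of $W_{ijkl}$ and check each part separately. The term
$(n+2)\mu^2$ is counted with the first part.

\smallskip
\noindent\emph{Two distinct indices.}
The matrix $x_{ij}=W_{ijij}$ is symmetric with zero diagonal, and
$X\one=0$ because $W$ is trace-free. The diagonal entries of the
equation $\mathring WS=\mu S$ say that $Xa=-\mu a$, so $H=\mu^2$. On
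these components,
\[
p=a_i+a_j,\quad q=0,\quad\sigma=(a_i+a_j)^2+(a_i-a_j)^2.
\]
They contribute $E$ to $[1]$ and $nF-2D+2E$ to $[f]$. The required
inequality is exactly Lemma~\ref{lem:matrix}.

\smallskip
\noindent\emph{Three distinct indices.}
Up to the symmetries of $W$, a nonzero component has the form
$W_{ijik}$, with $p=a_i+\frac12(a_j+a_k)$ and $q=\frac12(a_j-a_k)$. By
Cauchy-Schwarz,
\[
p^2\leq\frac32\Bigl(a_i^2+\frac{(a_j+a_k)^2}{2}\Bigr)
\leq\frac32(1-2q^2).
\]
Since $n+2\leq\frac{3n}{2}$, it follows that
\[
f\leq\frac{3n}{2}(p^2+3q^2)+2\leq\frac{9n}{4}+2\leq3n.
\]

\smallskip
\noindent\emph{Four distinct indices.}
Fix a set $\{i,j,k,l\}$. Its $24$ components are, up to sign, eight
copies of each of
\[
u_1=W_{ijkl},\quad u_2=W_{iklj},\quad u_3=W_{iljk}.
\]
They have the same $p$ and $\sigma$, and the three corresponding values
of $q$ satisfy
\[
p^2+q_1^2+q_2^2+q_3^2=\sigma\leq1.
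\]
The Bianchi identity $u_1+u_2+u_3=0$ implies
$u_r^2\leq\frac23(u_1^2+u_2^2+u_3^2)$ for each $r$. Thus the mean of
$q^2$ with respect to the weights $u_r^2$ is at most
$\frac23(\sigma-p^2)$, and the mean of $f$ is at most
\[
(n+2)p^2+3n(\sigma-p^2)+2(1-\sigma).
\]
This is a convex combination of $n+2$, $3n$, and $2$, so it is at most
$3n$.
\end{proof}

\section{Proof of the rigidity theorem}\label{sec:main-proof}

Assume that $\mathring R$ is $k$-nonnegative with $1\leq k<K_n$, and
note that $K_n<N$. With $c=\lambda_{\lceil k\rceil}$, the hypothesis
can be written as
\begin{equation}\label{eq:hypothesis}
\Sigma_k(\mathring R)=kc-\sum_{\lambda_\alpha<c}(c-\lambda_\alpha)\geq0.
\end{equation}
In particular,
\begin{equation}\label{eq:signs-kappa}
c\geq0,\qquad
N\kappa=\tr\mathring R\geq\Sigma_k(\mathring R)+(N-k)c\geq0.
\end{equation}

\subsection{Positivity of the curvature term}

\begin{proposition}\label{prop:positive}
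Under this assumption, $Q>0$ whenever $W\neq0$.
\end{proposition}

\begin{proof}
Put $w_\alpha=w(S_\alpha)$ and $h=3n\|W\|^2>0$.
Propositions~\ref{prop:identity} and~\ref{prop:estimate} give
$0\leq w_\alpha\leq h$ and $\sum_\alpha w_\alpha=K_nh$. Therefore, by
\eqref{eq:hypothesis},
\begin{align*}
\frac{3(5n+4)}{16}\,Q
&=K_nhc+\sum_\alpha(\lambda_\alpha-c)w_\alpha\\
&\geq K_nhc-h\sum_{\lambda_\alpha<c}(c-\lambda_\alpha)
+(\lambda_N-c)w_N\\
&\geq(K_n-k)h\,c+w_N(\lambda_N-c).
\end{align*}
By \eqref{eq:traces} we have $\mu_N>0$. Hence $w_N\geq n\mu_N^2>0$ and
$\lambda_N=\kappa+\mu_N>0$. The numbers $c$ and $\lambda_N-c$ are thus
nonnegative and not both zero, and both have positive coefficients in
the last line.
\end{proof}

\subsection{The maximum principle and comparison of constants}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constant $\kappa$ is nonnegative by \eqref{eq:signs-kappa}. If
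$\kappa=0$, then \eqref{eq:signs-kappa} gives $c=0$ at every point, and
\eqref{eq:hypothesis} shows that no eigenvalue of $\mathring R$ is
negative. As the trace is zero, all eigenvalues vanish. By
\eqref{eq:traces}, $W=0$ and $g$ is flat.

If $\kappa>0$, then $M$ is compact by the Bonnet-Myers theorem. At a
point where $|W|^2$ attains its maximum, \eqref{eq:bochner} gives
$Q\leq0$. Proposition~\ref{prop:positive} shows that this maximum is
zero, so $R=\kappa I$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:LP}]
Since $0<B_n<8$, we have $C_n>\frac{3(n-1)}{4}>1$, and it remains to
check that $C_n<K_n$. As $K_n=\frac{3(n-1)}{4}\cdot\frac{5n+4}{3n}$,
this is equivalent to the positivity of
\begin{multline*}
(5n+4)(A_n+B_n)-3n(A_n+8)\\
=\frac8n\left(n-10+\frac{4(n+2)}{(n-2)^2}
+\frac{(n-4)(5n+4)}{n+2}\right).
\end{multline*}
For $n=5$ the expression in parentheses is
$-5+\frac{28}{9}+\frac{29}{7}>0$. For $n\geq6$ it exceeds
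$n-10+4(n-4)=5n-26>0$. Theorem~\ref{thm:main} now applies with $k=C_n$.
\end{proof}

\end{document}
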